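\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\qed}{\hfill\rule{2mm}{3mm}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed\medskip}

\newcommand{\lbfl}{{\sc Lbfl}}
\newcommand{\cfl}{{\sc Cfl}}
\newcommand{\ufl}{{\sc Ufl}}
\newcommand{\lufl}{{\sc Lufl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}

\allowdisplaybreaks
\begin{document}

\title{A constant-factor approximation for Facility Location\\ with simultaneous lower bounds and capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
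Capacitated facility location (\cfl) limits the load of an open facility from above, and lower-bounded facility location (\lbfl) limits it from below. Each problem has a constant-factor approximation. When both limits are present, the published constant-factor algorithms violate at least one of them, even if all facilities have the same bounds.

We give a deterministic polynomial-time constant-factor approximation for metric facility location in which every open facility must serve at least $L$ and at most $U$ clients. Neither bound is violated, opening costs are arbitrary, and each facility is opened at most once. The ratio does not depend on $L$ and $U$, so the result covers $L=U$, the case of clusters of exactly equal size. The main tool is a constant-factor approximation for finding the integer vector closest to a given box in the transportation norm of an arbitrary metric.
\end{abstract}

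\section{Introduction}

In metric \emph{uncapacitated facility location} (\ufl) we are given a set $F$ of facilities and a set $C$ of clients in a metric space. We open some facilities, paying $f_i$ for facility $i$, and assign each client to an open facility, paying the distance between the two. The approximability of \ufl\ is now known exactly: the hardness threshold $1.463\ldots$ of Guha and Khuller \cite{GuhaK99} is attained \cite{HMM26}.

Much less is known when loads are constrained. In \emph{capacitated facility location} (\cfl) an open facility may serve at most $U$ clients. Local search gives the ratio $3$, and the ratio $5$ if the capacities differ \cite{Aggarwal13,BansalGG12}. In \emph{lower-bounded facility location} (\lbfl) an open facility must serve at least $L$ clients. Svitkina \cite{Svitkina10} gave the first constant ratio, Ahmadian and Swamy \cite{AhmadianS12} improved it, and Li \cite{Li19} treated non-uniform lower bounds.

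Kolliopoulos and Moysoglou \cite{KM13} studied the two problems side by side and showed that both defeat the usual linear programming tools, already for uniform bounds. In particular, the natural relaxations keep an unbounded gap after linearly many levels of the Sherali-Adams hierarchy. They asked whether a different approach could succeed, and An, Singh and Svensson \cite{AnSS17} found one for \cfl. The hard instances of \cite{KM13} rest on one phenomenon: a small remainder of demand that does not fit a whole number of facilities. With a single bound there is always a safe way to dispose of a remainder. For \cfl\ one opens another facility, and for \lbfl\ one closes a facility.

We study \emph{lower- and upper-bounded facility location} (\lufl), in which every load must lie in $[L,U]$ and neither move is safe. Friggstad, Rezapour and Salavatipour \cite{FRS16} obtained a constant ratio while violating both bounds by constant factors; they allow the lower bounds to differ. Grover, Gupta and Dabas \cite{GGD21} respect the lower bound and violate the capacity by a constant factor; see also \cite{GGD22}. We know of no published constant ratio without violation. The case $L=U$ shows the difficulty. It contains the instances of capacitated $k$-median with exactly $kU$ clients. For capacitated $k$-median without violation, the recent account of Dai and Li \cite{DaiL26} lists $O(\log k)$ \cite{Adamczyk19} as the best ratio.

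\medskip\noindent{\bf Our results.}
Our main result (Theorem~\ref{thm:main}) is a deterministic polynomial-time $O(1)$-approximation for \lufl, for all $L\le U$, with no violation. The case $U\ge 2L$ follows from a short combination of known algorithms (Section~\ref{sec:wide}). The work lies in the case $U<2L$. There we give each client an adjustable weight in $[1/U,1/L]$ and require each open facility to receive weight exactly $1$. We proceed in two steps.

First we ignore where facilities are available and what they cost. What remains is a closest vector problem: given a box of weight vectors, find an integer vector that can be reached from the box at the least transportation cost. Theorem~\ref{thm:round} solves it within a constant factor. A tree embedding would lose a logarithm, because it charges the optimum once at every scale. We instead look for balls in which \emph{every} integer solution must pay, and collapse them, so that each part of the optimum is charged only a constant number of times. These balls are certified by Lemma~\ref{lem:thin}, which says that if a vector is small in every ball, then zero is an approximately closest integer vector to it.

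Second, we restore the facilities and exploit the slack between $L$ and $U$ (Section~\ref{sec:narrow}). The first step splits the instance into sites, each owning a constant amount of slack. After a constant number of merging rounds, the cost of a site is approximately quasiconvex as a function of the weight it exports. Surpluses and deficits can then be treated separately, by two calls to an algorithm for universal facility location \cite{MahdianP03}.

Several ingredients are classical. We choose centers by filtering \cite{CGTS02}, charge regions of growing radius to the optimum in the spirit of Goemans and Williamson \cite{GW95}, and merge nearest neighbors as in Bor\r{u}vka's algorithm. Two arguments in Section~\ref{sec:round} are modelled on Vitali's covering lemma and Riesz's rising sun lemma. Adding the cost of meeting a lower bound to the opening cost goes back to \cite{GMM00,KargerM00}, and moving the clients to a preliminary solution is used in \cite{Svitkina10}.

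The algorithm is combinatorial and does not supply a relaxation of the kind sought in \cite{KM13}. Its ratio is a very large constant, which we have not tried to reduce. The problem with arbitrary facility-dependent intervals remains open. Two proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prel}

An instance of \lufl\ consists of a rational pseudometric $d$ on $V=F\cup C$, opening costs $f_i\ge0$, and integers $L\le U$. Clients have unit demand. We assume that $1\le L\le U\le |C|$ and that the instance is feasible, that is, $kL\le|C|\le kU$ for some $k\le|F|$. The optimal cost is $\OPT$. Once the open set is fixed, assigning the clients is a minimum-cost flow problem, so it suffices to find a fractional assignment. All constants in $O(\cdot)$ are absolute.

For $b,\varphi\in\mathbb R^V$ let $\ip{\varphi}{b}=\sum_v\varphi(v)b_v$. We write $b(S)=\sum_{v\in S}b_v$, $t^+=\max\{t,0\}$, and $B_e(v,r)$ for the closed ball of a pseudometric $e$. The \emph{transportation norm} $\|b\|$ is the least cost of shipping the positive part of $b$ to its negative part under $d$. It equals $\sup\ip{\varphi}{b}$ over $1$-Lipschitz $\varphi$, and is infinite if $b(V)\ne0$. For a function $p:V\to\mathbb R_{\ge0}$ define
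\[
\|b\|_{e,p}=\max\{\ip{\varphi}{b}:\ \varphi\text{ is $1$-Lipschitz for }e,\ |\varphi|\le p\}.
\]
By duality this is the least cost of a flow that cancels $b$, when a unit may be moved from $u$ to $v$ at cost $e(u,v)$, or created or destroyed at $v$ at cost $p(v)$. If $b$ is integral, so is some optimal flow. Scaling $\varphi$ gives
\begin{equation}\label{eq:scale}
\|b\|_{e,p}\le\lambda\|b\|_{e,p/\lambda}\qquad(\lambda\ge1).
\end{equation}
The \emph{local norm} $\|b\|_{e,v,r}$ is the case $p=(r-e(v,\cdot))^+$. For a nonempty $Z\subseteq V$, the norm $\|b\|_Z$ is the case $e=d$ and $p=d(\cdot,Z)$. In it the points of $Z$ absorb or supply any amount for free.

To \emph{collapse radius $R$ around} a set $K$ means to replace $e$ by the pseudometric
\[
e'(u,v)=\min\{e(u,v),\ (e(u,K)-R)^++(e(v,K)-R)^+\}.
\]
If $e(u,K)\le R-s$, the triangle inequality gives
\begin{equation}\label{eq:collapse}
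e(u,v)-e'(u,v)\ge\min\{e(u,v),s\}\qquad\text{for all }v.
\end{equation}

We use two known results. In \emph{universal facility location}, facility $i$ costs $g_i(s)\in[0,\infty]$ when it serves $s$ clients, where $g_i$ is nondecreasing. \cfl\ is a special case.

\begin{theorem}\label{thm:known}
There are deterministic polynomial-time $O(1)$-approximation algorithms for metric universal facility location \cite{MahdianP03} and for metric \lbfl\ with a uniform lower bound \cite{Svitkina10}.
\end{theorem}

\section{Rounding a box of weights to integers}\label{sec:round}

Fix the constants
\[
\varepsilon=10^{-2},\quad \delta=10^{-3},\quad \eta=10^{-6},\quad A=126,\quad M=140,\quad \kappa=200.
\]
The input of this section is a rational box $W=\{w:\lo\le w\le\lo+\mu\}\subseteq\mathbb R^V$ and a nonempty set $Z\subseteq V$ such that
\begin{equation}\label{eq:Z}
\mu(B_d(v,r))\ge\eta\quad\Longrightarrow\quad d(v,Z)\le2r .
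\end{equation}
We call $\mu$ the \emph{width}. The goal is to approximate
\[
\tau=\min\{\|w-n\|_Z:\ w\in W,\ n\in\mathbb Z^V\}.
\]

\subsection{Thin vectors}

\begin{lemma}\label{lem:thin}
Suppose that $\|y\|_{e,v,r}\le r/48$ for all $v$ and all $r\le6p(v)$. Then every $\xi\in\mathbb Z^V$ satisfies $\|\xi\|_{e,p}\le4\|y-\xi\|_{e,p}$.
\end{lemma}

\begin{proof}
Let $\Theta(\xi)$ be the maximum of $\ip{\psi}{\xi}$ over $1$-Lipschitz $\psi$ with $0\le\psi\le p$. We have $\|\xi\|_{e,p}\le\Theta(\xi)+\Theta(-\xi)$. By symmetry it suffices to prove $\Theta(\xi)\le2\|y-\xi\|_{e,p}$.

The feasible functions are closed under pointwise minimum and maximum, so there is a pointwise least optimal function $\psi$. We claim that $\psi$ is also optimal for $\xi-\one_v$, for every $v$. The convex function $\lambda\mapsto\Theta(\xi-\lambda\one_v)$ is the value of a minimum-cost flow problem. For $\lambda\in[0,1]$ an optimal flow is a convex combination of integral flows for $\xi$ and for $\xi-\one_v$, so the function is linear on $[0,1]$. Its right derivative at $0$ is $-\psi(v)$, because $\psi$ is the least optimum. This proves the claim.

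Call $v$ a \emph{peak} if $\psi(v)>0$ and $\psi(u)\le\psi(v)+e(u,v)/2$ for all $u$. Scan the peaks in order of decreasing $\psi$. Keep a peak if its distance from each previously kept peak $v_k$ is at least $4r_k$, where $r_k=\psi(v_k)$.

We first bound $\sum_kr_k$. Put $\theta_k=(\psi-e(\cdot,v_k))^+$. The function $\psi-\theta_k=\min\{\psi,e(\cdot,v_k)\}$ is feasible, so the claim gives $\ip{\theta_k}{\xi}\ge\theta_k(v_k)=r_k$. As $v_k$ is a peak, $\theta_k$ vanishes at distance $2r_k$ or more from $v_k$. Thus the $\theta_k$ have disjoint supports, and their sum is $2$-Lipschitz and at most $p$. Hence $\sum_kr_k\le2\Theta(\xi)$.

Next we cover $\psi$. If $\psi(v)>0$, a maximizer $v'$ of $\psi(\cdot)-e(\cdot,v)/2$ is a peak, and $\psi(v)\le\psi(v')-e(v,v')/2$. Some kept peak has $r_k\ge\psi(v')$ and $e(v',v_k)<4r_k$, so $\psi(v)\le3r_k-e(v,v_k)/2$. Therefore $\psi\le\max_kb_k$, where $b_k=(6r_k-e(\cdot,v_k))^+$. Write $\psi=\sum_k\psi_k$ with
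\[
\psi_k=\min\{\psi,\max_{l\le k}b_l\}-\min\{\psi,\max_{l<k}b_l\},
\]
an empty maximum being $0$. Each $\psi_k$ is $2$-Lipschitz and lies between $0$ and $b_k$. The hypothesis gives $\ip{\psi}{y}\le\sum_k2\cdot6r_k/48\le\Theta(\xi)/2$. Finally, $\Theta(\xi)=\ip{\psi}{\xi-y}+\ip{\psi}{y}\le\|y-\xi\|_{e,p}+\Theta(\xi)/2$.
\end{proof}

\subsection{The rounds}

Identify all points of $Z$ into one point $\bot$, the \emph{ground}. Identify also points at distance zero, adding up their weights and widths. Call the resulting metric $d_0$, and keep the name $V$ for its point set. Property \eqref{eq:Z} holds for $d_0$ and $\{\bot\}$. For a pseudometric $e$ on $V$ we write $\|b\|_e$ for $\|b\|_{e,p}$ with $p=e(\cdot,\bot)$. Thus $\|b\|_{d_0}=\|b\|_Z$. We may assume $|V|\ge2$.

Let $s_0$ be the least positive distance of $d_0$, and let $s_i=\kappa^is_0$. Round $i$ produces a pseudometric $d_i\le d_{i-1}$, an integer vector $a_i$, and a set $\cA_i$ of \emph{active} points. Put $\rho_i=\lo-a_i$. Initially $a_0$ rounds each coordinate of $\lo$ to a nearest integer, and $\cA_0=\{v\ne\bot:|\rho_0(v)|>\varepsilon\}$. Round $i\ge1$ has five steps, in which $e=d_{i-1}$ and $s=s_i$.

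\begin{enumerate}
\item Let $G=\{\bot\}\cup\{v:\mu(B_e(v,s))\ge\eta\}$.

\item Call $v$ \emph{heavy} if $\|\rho_{i-1}\|_{e,v,s}>\varepsilon s_{i-1}$. Start with $H_i=\cA_{i-1}$. While some heavy point is farther than $2s$ from $H_i\cup G$, add it to $H_i$. The points of $H_i$ are the \emph{hubs}, and the added ones are \emph{new}.

\item Link hubs at distance at most $3Ms$, and call the connected components \emph{clusters}. The \emph{zone} of a set $K$ is $\{v:e(v,K)<Ms\}$. A cluster $K$ is \emph{grounded} if $e(K,G)\le3Ms$ or its zone has width at least $\eta$. Otherwise it is \emph{free}. Let $G^+$ be the union of $G$ and the grounded clusters.

\item For each free cluster $K$ define
\begin{gather*}
b_K=(Ms-e(\cdot,K))^+,\qquad \chi_K=\min\{1,b_K/s\},\\
e_K(u,v)=\min\{e(u,v),\ e(u,K)+e(v,K),\ b_K(u)+b_K(v)\}.
\end{gather*}
Obtain $a_i$ from $a_{i-1}$ by adding, at one hub of each free $K$, an integer nearest to $\ip{\chi_K}{\rho_{i-1}}$.

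If $\|\rho_i\|_{e_K}>\delta s$, call $K$ \emph{active}, put one of its hubs in $\cA_i$, and set $R_K=3s$. Otherwise take an optimal flow for $\|\rho_i\|_{e_K}$, and let $c_K(R)$ be its cost after collapsing radius $R$ around $K$ in $e_K$. Let $R_K$ minimize $c_K(R)+\delta R$ over $[3s,8s]$. Since $0\le c_K\le\delta s$, we have $R_K\le4s$.

\item Obtain $d_i$ from $e$ by collapsing radius $R_K$ around each free cluster $K$ and radius $3s$ around $G^+$.
\end{enumerate}

The zones of the free clusters and the zone of $G^+$ are at distance at least $Ms$ from one another. The test functions in $\|\cdot\|_{e_K}$ are exactly those that are $1$-Lipschitz for $e$, constant on $K$, and bounded in absolute value by $b_K$. Step 4 ensures $|\ip{\chi_K}{\rho_i}|\le1/2$.

We stop after the first round $T$ in which $s_T$ is at least the diameter of $d_0$. Then $d_T\equiv0$. There are polynomially many rounds, and all norms are values of flow problems. Each $c_K$ is piecewise linear with polynomially many breakpoints, and a common denominator of the distances at most doubles in a round. So the procedure runs in polynomial time.

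\begin{lemma}\label{lem:inv}
Let $i\ge0$ and $0<r\le\min\{s_i,\ d_i(v,\cA_i\cup\{\bot\})\}$. Then $\|\rho_i\|_{d_i,v,r}\le\varepsilon r$, and the set $\{u:d_i(u,v)<r\}$ has width less than $\eta$.
\end{lemma}

\begin{proof}
For $i=0$ the set is $\{v\}$, and the claims follow from $v\notin\cA_0$ and \eqref{eq:Z}. Consider a round $i\ge1$.

Suppose first that $v$ is at $d_i$-distance at least $r$ from $H_i\cup G$. Then $e(v,H_i\cup G)\ge3s+r$. The round changes neither the function $(r-e(v,\cdot))^+$ nor the residual on its support, and it can only restrict the Lipschitz functions. If $r\le s_{i-1}$ we use induction. Otherwise we use that $v\notin G$ and that $v$ is not heavy, by Step 2.

In the remaining case $d_i(v,K)<r$ for a free cluster $K$ that is not active. The set in the statement lies in the zone of $K$, so its width is less than $\eta$. A test function $\psi$ for the local norm satisfies $|\psi|\le(2r-d_i(\cdot,K))^+\le b_K$. It is therefore $1$-Lipschitz for $e_K$ with radius $R_K$ collapsed around $K$. Consider an arc of the flow of Step 4 that has an end in the support of $\psi$, and let $\ell$ be its length in this pseudometric. Along the arc $\psi$ changes by at most $\min\{\ell,4r\}$. By \eqref{eq:collapse}, raising the radius by $4r$ shortens the arc by at least $\min\{\ell,2r\}$. The choice of $R_K$ now gives
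\[
\ip{\psi}{\rho_i}\le2\bigl(c_K(R_K)-c_K(R_K+4r)\bigr)\le8\delta r\le\varepsilon r .
\]
\end{proof}

\subsection{Charging the optimum}

For the analysis fix $w\in W$ and $n\in\mathbb Z^V$ that attain $\tau$. Fix a flow $x$ of $d_0$-cost $\tau$ whose net outflow at each $v\ne\bot$ is $w_v-n_v$. Put $y_i=w-a_i$ and $\xi_i=n-a_i$, so that $y_i-\xi_i=w-n$. For $Y\subseteq V$ let
\[
X_i(Y)=\sum_{(u,v):\ \{u,v\}\cap Y\ne\emptyset}x_{uv}\min\{d_{i-1}(u,v),s_i\}.
\]

\begin{lemma}\label{lem:local}
The following hold in round $i$.
\begin{itemize}
\item[(a)] If $0\le p\le Ms$ is $1$-Lipschitz for $e$ and vanishes on $\cA_{i-1}\cup\{\bot\}$, then both $\|\xi_{i-1}\|_{e,p}$ and $\|y_{i-1}\|_{e,p}$ are $O(X_i(\operatorname{supp}p))$.
\item[(b)] Every new hub $h$ has $X_i(B_e(h,s))=\Omega(s)$.
\item[(c)] Every free cluster $K$ with zone $Y$ has $\|y_i\|_{e_K}=O(X_i(Y))$. If $K$ is active, then $X_i(Y)=\Omega(s)$. If it is not, then $\|y_i\|_{e_K}\le s$.
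\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p'=p/(6M\kappa)$. Then $6p'(v)\le\min\{s_{i-1},e(v,\cA_{i-1}\cup\{\bot\})\}$. By Lemma~\ref{lem:inv}, $\|y_{i-1}\|_{e,v,r}\le(\varepsilon+\eta)r\le r/48$ for $r\le6p'(v)$. Lemma~\ref{lem:thin} and \eqref{eq:scale} give $\|\xi_{i-1}\|_{e,p}\le24M\kappa\|w-n\|_{e,p}$. The flow $x$ shows that $\|w-n\|_{e,p}\le2M\,X_i(\operatorname{supp}p)$.

(b) As $h$ is heavy and not in $G$, we have $\|y_{i-1}\|_{e,h,s}\ge(\varepsilon/\kappa-\eta)s=\Omega(s)$. Apply (a) with $p=(s-e(h,\cdot))^+$.

(c) Let $p=\min\{e(\cdot,K),b_K\}$. It vanishes at $\bot$ and at all hubs, and $a_i-a_{i-1}$ is supported on hubs. So (a) shows that $\|\xi_i\|_{e,p}$ and $\|y_i\|_{e,p}$ are $O(X_i(Y))$.

The function $\chi_K$ is $(1/s)$-Lipschitz, and $\chi_K(v)$ is within $p(v)/s$ of an integer. An integral optimal flow for $\|\xi_i\|_{e,p}$ therefore shows that $\ip{\chi_K}{\xi_i}$ is within $\|\xi_i\|_{e,p}/s$ of an integer. Also $|\ip{\chi_K}{w-n}|\le X_i(Y)/s$. Hence $\ip{\chi_K}{y_i}$ is within $O(X_i(Y)/s)$ of an integer. Its absolute value is at most $1/2+\eta<3/4$, so it is itself $O(X_i(Y)/s)$.

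Now let $\varphi$ be a test function for $\|\cdot\|_{e_K}$, with value $t$ on $K$. Then $|t|\le Ms$. The function $\varphi-t\chi_K$ is $(M+1)$-Lipschitz and bounded in absolute value by $(M+1)p$. Thus $\ip{\varphi}{y_i}=O(X_i(Y))$.

The last two claims follow because $\|y_i-\rho_i\|_{e_K}\le\eta Ms\le\delta s/2$.
\end{proof}

Let $Y_i$ be the union of the balls $B_e(h,s)$ around the new hubs, the zones of the active clusters, and the zone of $G^+$, all in round $i$.

\begin{lemma}\label{lem:charge}
We have $\sum_iX_i(Y_i)\le2\tau$ and $\sum_is_i|H_i|=O(\tau)$.
\end{lemma}

\begin{proof}
A point of $Y_i$ is within $d_{i-1}$-distance $s_i$ of a new hub, or within $d_i$-distance $Ms_i\le s_{i+1}$ of $\cA_i\cup\{\bot\}$. Round $i$ collapses radius at least $3s_i$ around the former. Round $i+1$ collapses radius at least $3s_{i+1}$ around the latter. Put $d_{T+1}=0$. By \eqref{eq:collapse},
\[
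X_i(Y_i)\le\sum_{(u,v)}x_{uv}\bigl(d_{i-1}(u,v)-d_{i+1}(u,v)\bigr),
\]
and the first claim follows by telescoping.

The balls around new hubs are disjoint, and so are the zones. An arc meets at most two sets of either family. By Lemma~\ref{lem:local}, both the number of new hubs and $|\cA_i|$ are $O(X_i(Y_i)/s_i)$. Each $v\in\cA_0$ has $|w_v-n_v|\ge\varepsilon-\eta$, so $s_0|\cA_0|=O(\tau)$. The second claim follows, since $H_i$ consists of $\cA_{i-1}$ and the new hubs.
\end{proof}

\subsection{Returning to the original metric}

Collapsing makes travel free, and we must pay for this. We do so by \emph{buying} edges. Only fractional parts of flows will matter, so a bought edge can carry any amount for a price equal to its length. The next proposition is proved in Appendix~\ref{app:round}.

\begin{proposition}\label{prop:buy}
In polynomial time one can find a set $E$ of pairs of points, of total $d_0$-length $O(\sum_is_i|H_i|)$, with the following properties. Let $D$ be the shortest-path pseudometric obtained from $d_0$ by giving the pairs in $E$ length zero. For every round $i$:
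\begin{itemize}
\item[(1)] the hubs of a cluster are at $D$-distance $0$ from each other, and also from $\bot$ if the cluster is grounded;
\item[(2)] $D(u,v)\le2d_i(u,v)+As_i$ for all $u,v$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:tele}
$\|w-a_T\|_D=O(\tau)$.
\end{lemma}

\begin{proof}
Split a test function into its positive and negative parts. It then suffices to bound $|\ip{\varphi}{y_T}|$ for $\varphi\ge0$ that is $1$-Lipschitz for $D$ and has $\varphi(\bot)=0$. Define
\[
\varphi_i(v)=\min_u\{\varphi(u)+3d_i(u,v)\}.
\]
This function is $3$-Lipschitz for $d_i$ and vanishes at $\bot$. We have $\varphi=\varphi_0\ge\varphi_1\ge\dots\ge\varphi_T=0$. By (2), $\varphi-\varphi_i\le As_i$, and a minimizing $u$ has $d_i(u,v)\le As_i$. If $\varphi_i(v)<\varphi_{i-1}(v)$, then round $i$ shortened the distance from $v$ to this $u$, and so
\begin{equation}\label{eq:supp}
d_{i-1}(v,H_i\cup G)\le(A+4)s_i\le(M-1)s_i .
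\end{equation}
Put $P_i=\ip{\varphi-\varphi_i}{y_i}$. Then $P_0=0$ and $P_T=\ip{\varphi}{y_T}$. We bound $P_i-P_{i-1}$, using the notation of round $i$.

Attach a function $\chi_h$ to each hub $h$. If $h$ represents an active cluster $K$ of round $i-1$, let $\chi_h=\chi_K$. This function is constant on every set collapsed in round $i-1$. If $h$ is new or $i=1$, let $\chi_h=(1-e(h,\cdot)/s_{i-1})^+$. In all cases $\chi_h$ is $(1/s_{i-1})$-Lipschitz for $e$, equals $1$ at $h$, vanishes at $\bot$, and is supported within distance $s$ of $h$. The supports are pairwise disjoint. Moreover $|\ip{\chi_h}{y_{i-1}}|\le1$, by Step 4, by Lemma~\ref{lem:inv}, or by the choice of $a_0$.

Define
\[
\tilde\varphi=\varphi_{i-1}+\sum_{h\in H_i}\bigl(\varphi(h)-\varphi_{i-1}(h)\bigr)\chi_h .
\]
The coefficients lie in $[0,As_{i-1}]$, so $\tilde\varphi$ is $O(1)$-Lipschitz for $e$. It agrees with $\varphi$ at the hubs, and $y_i-y_{i-1}$ is supported on the hubs. Therefore
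\[
P_i-P_{i-1}=\ip{\tilde\varphi-\varphi_i}{y_i}-\ip{\tilde\varphi-\varphi_{i-1}}{y_{i-1}} .
\]
The last term has absolute value at most $As_{i-1}|H_i|$.

The function $\psi=\tilde\varphi-\varphi_i$ is $O(1)$-Lipschitz for $e$, and $|\psi|\le2As$. By \eqref{eq:supp} it is supported within distance $(M-1)s$ of $H_i\cup G$. The zones are $Ms$ apart, so the restriction of $\psi$ to each zone, extended by zero, is again $O(1)$-Lipschitz.

By (1), $\psi$ is constant on a free cluster $K$. So the zone of $K$ contributes $O(\|y_i\|_{e_K})$ to $|\ip{\psi}{y_i}|$, and Lemma~\ref{lem:local}(c) bounds this quantity. Also by (1), $\psi$ vanishes at $\bot$ and at all grounded hubs. So the zone of $G^+$ contributes $O(\|y_{i-1}\|_{e,p})$, where
\[
p=\min\{e(\cdot,H_i\cup\{\bot\}),\ (Ms-e(\cdot,G^+))^+\},
\]
and Lemma~\ref{lem:local}(a) applies. Altogether $|P_i-P_{i-1}|=O(s_i|H_i|+X_i(Y_i))$. Sum over $i$ and use Lemma~\ref{lem:charge}.
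\end{proof}

\begin{theorem}\label{thm:round}
Given $W$ and $Z$ satisfying \eqref{eq:Z}, one can compute in polynomial time $w^0\in W$ and $a\in\mathbb Z^V$ such that, for all $w\in W$ and $n\in\mathbb Z^V$,
\[
\|w^0-a\|_Z+\|n-a\|_Z=O(\|w-n\|_Z).
\]
If the entries of $\lo$ and $\mu$ are multiples of $1/Q$, for an integer $Q$, then so are those of $w^0$.
\end{theorem}

\begin{proof}
Choose $w^0\in W$ minimizing $\|w^0-a_T\|_D$. This is a flow problem, which gives the last statement. Its value is $O(\tau)$ by Lemma~\ref{lem:tele}. Route an optimal flow along shortest paths of $D$. On each pair of $E$, remove the integer part of the net flow, and compensate by changing $a_T$ at the two ends. We obtain an integer vector $a$ for which $\|w^0-a\|_Z$ is at most $\|w^0-a_T\|_D$ plus the length of $E$. This is $O(\tau)$ by Proposition~\ref{prop:buy} and Lemma~\ref{lem:charge}.

Now take any $w$ and $n$. By \eqref{eq:Z}, the vector $y=w-w^0$ satisfies the hypothesis of Lemma~\ref{lem:thin} for $e=d$ and $p=d(\cdot,Z)/12$. Hence
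\[
\|n-a\|_Z\le48\|(w-w^0)-(n-a)\|_Z\le48\bigl(\|w-n\|_Z+\|w^0-a\|_Z\bigr).
\]
It remains to note that $\tau\le\|w-n\|_Z$.
\end{proof}

\section{Narrow load intervals}\label{sec:narrow}

In this section $U<2L$. Let $Q=LU$, and call the multiples of $1/Q$ the \emph{grid}. Let $W$ be the box of vectors with $w_j\in[1/U,1/L]$ for $j\in C$ and $w_i=0$ for $i\in F$. For $S\subseteq F$ and $w\in W$ put
\[
\Psi(S,w)=f(S)/L+\|w-\one_S\| .
\]
Let $(S^*,w^*)$ minimize $\Psi$, with value $\Psi^*$. By flow integrality we may take $w^*$ on the grid.

\begin{lemma}\label{lem:weights}
We have $\Psi^*\le\OPT/L$. Conversely, any $(S,w)$ with finite $\Psi(S,w)$ yields a feasible \lufl\ solution of cost at most $2L\,\Psi(S,w)$.
\end{lemma}

\begin{proof}
In an optimal solution, give each client the reciprocal of the load of its facility as its weight. This proves the first claim. For the second, let $q_{ij}$ be an optimal shipment of $w$ to $\one_S$, and assign the fraction $q_{ij}/w_j$ of client $j$ to facility $i$. We have $\sum_jq_{ij}=1$ for $i\in S$ and $L\le1/w_j\le U$. So all loads lie in $[L,U]$, and the connection cost is at most $U\|w-\one_S\|$.
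\end{proof}

It therefore suffices to minimize $\Psi$ within a constant factor.

\subsection{Splitting the instance into sites}

If $\mu(V)<\eta$, let $Z$ consist of one arbitrary point. Otherwise let $\pi(v)$ be the least $r$ with $\mu(B_d(v,r))\ge\eta$. Scan the points by increasing $\pi$, and add $v$ to $Z$ if all earlier members are farther than $2\pi(v)$ from $v$. In both cases \eqref{eq:Z} holds.

Assign each point $v$ to a nearest member of $Z$, at distance $r_v$. The points assigned to $z$ form its \emph{cell}. If $|Z|\ge2$, then $\pi(z)$ is less than half the distance from $z$ to the rest of $Z$, so the cell contains $B_d(z,\pi(z))$. Let $\Pi$ be the linear map that moves the mass of each cell to its center.

An optimal flow for $\|b\|_Z$ may be taken to ship either directly from a positive to a negative coordinate, or between a point and its own center. Let $b'_v$ be the signed amount that $v$ exchanges with its center. Then $b'_v$ lies between $0$ and $b_v$, and
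\begin{equation}\label{eq:short}
\sum_vr_v|b'_v|\le\|b\|_Z,\qquad\|b-\Pi b'\|\le\|b\|_Z .
\end{equation}
We may take $b'$ integral if $b$ is integral, and on the grid if $b$ is on the grid.

Compute $w^0$ and $a$ by Theorem~\ref{thm:round}. Then compute $S^0\subseteq F$ minimizing $f(S)/L+\|\one_S-a\|_Z$. This is a minimum-cost flow problem with integral supplies and capacities. Comparison with $(S^*,w^*)$ and the triangle inequality show that all of
\begin{equation}\label{eq:close}
f(S^0)/L,\qquad\|w^0-\one_{S^0}\|_Z,\qquad\|w^*-w^0\|_Z,\qquad\|\one_{S^*}-\one_{S^0}\|_Z
\end{equation}
are $O(\Psi^*)$. By \eqref{eq:short} we can find a grid vector $\beta$, supported on $Z$, with $\|w^0-\one_{S^0}-\beta\|=O(\Psi^*)$.

\begin{definition}
A \emph{site system} is a set of points at positive mutual distances, called sites. Each site $z$ has finitely many \emph{states}. A state has a nonnegative \emph{cost} and an \emph{export} on the grid. Let $h_z(t)$ be the least cost of a state of $z$ with export $t$, or $\infty$ if there is none. The \emph{value} of a vector $t$ of exports is $\sum_zh_z(t_z)+\|t\|$.
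\end{definition}

The system of \emph{level} $0$ has the sites $Z$. A state of $z$ specifies a grid weight $w_v\in[1/U,1/L]$ for each client in the cell, and membership in $S$ for each facility in the cell. Write $\Delta_v=(w-w^0)_v-(\one_S-\one_{S^0})_v$. With sums taken over the cell, the export and the cost of the state are
\[
\beta_z+\sum_v\Delta_v\qquad\text{and}\qquad\sum_{i\in S}f_i/L+\sum_vr_v|\Delta_v| .
\]

\begin{lemma}\label{lem:sites}
The system of level $0$ has optimal value $O(\Psi^*)$. A choice of states of value $\Phi$ gives a pair $(S,w)$ with $\Psi(S,w)\le\Phi+O(\Psi^*)$.
\end{lemma}

\begin{proof}
The second claim follows from the identity
\[
w-\one_S=(w^0-\one_{S^0}-\beta)+(\Delta-\Pi\Delta)+(\beta+\Pi\Delta).
\]
For the first, apply \eqref{eq:short} to $w^*-w^0$ and to $\one_{S^*}-\one_{S^0}$, obtaining $b'$ and $b''$. Then $w^0+b'\in W$, and $\one_{S^0}+b''=\one_S$ for some $S\subseteq S^0\cup S^*$. By \eqref{eq:close} the corresponding states have total cost $O(\Psi^*)$. Their export vector $\beta+\Pi b'-\Pi b''$ is within $O(\Psi^*)$ of $w^*-\one_{S^*}$ in the transportation norm.
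\end{proof}

\subsection{Merging sites}

Consider a system of level $j$ with at least two sites. Let $\ell_z$ be the distance from $z$ to the nearest other site. Scan the sites by increasing $\ell_z$, and make $z$ a \emph{leader} if all earlier leaders are farther than $4\ell_z$ from it. Make every site $z$ a \emph{member} of a nearest leader, which is within distance $4\ell_z$.

The leaders are the sites of level $j+1$. A state of a leader is a choice of states for its members. Its export is the sum of their exports $t_z$. Its cost is the sum of their costs plus $\sum_z4\ell_z|t_z|$.

The added cost pays for moving each export to its leader. Also $\sum_z\ell_z|t_z|\le2\|t\|$, because every unit shipped from or to $z$ travels at least $\ell_z$. So merging does not decrease the value of a choice of states, and multiplies it by at most $17$.

Let $z$ be a leader and $z'$ a nearest neighbor of $z$. All other leaders are farther than $4\ell_z$ from $z$, so $z'$ is a member of $z$. We call $z$ and $z'$ the two \emph{core} members. Every member $k$ of $z$ satisfies
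\begin{equation}\label{eq:core}
\ell_{z'}\le\ell_z\le4\ell_k ,
\end{equation}
since $\ell_z\le d(z,k)\le4\ell_k$ for $k\ne z$.

\begin{proposition}\label{prop:flex}
Suppose the system of level $j$ has at least two sites. Then each site $z$ contains \emph{flexible} clients of total width at least $2^j\eta$, such that changing the weight of one of them by $\gamma$ changes the cost of a state by at most $2\ell_z|\gamma|$.
\end{proposition}

\begin{proof}
At level $0$ take the clients in $B_d(z,\pi(z))$. For a leader $z$ take the flexible clients of its two core members. Their cost per unit is at most $6\ell_z$, and the new nearest-neighbor distance of $z$ exceeds $4\ell_z$.
\end{proof}

We merge up to level $J=22$, so that $2^{J-1}\eta\ge2$, or until only one site is left. Exports are grid values of polynomially bounded size, so all functions $h_z$ can be tabulated by dynamic programming. If one site is left, its export must be $0$, and we solve the system exactly. Otherwise we use the following lemma, proved in Appendix~\ref{app:narrow}. The reason for it is that the flexible clients can now fill any gap left by opening or closing one facility.

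\begin{lemma}\label{lem:quasi}
For a site $z$ of level $J$ and grid values $t_1\le t\le t_2$, we have $h_z(t)\le(3J+7)\bigl(h_z(t_1)+h_z(t_2)\bigr)$.
\end{lemma}

\subsection{Separating surpluses from deficits}

For a vector $b$ on the sites let $\|b\|^+=\sup\ip{\varphi}{b}$, taken over nonnegative $1$-Lipschitz $\varphi$. This quantity is nondecreasing in $b$ and at most $\|b\|$.

\begin{lemma}\label{lem:two}
The optimal value $\Phi^*$ of the system of level $J$ can be approximated within a constant factor in polynomial time.
\end{lemma}

\begin{proof}
Let $N$ be a polynomially bounded integer that bounds all exports in absolute value. Form a universal facility location instance in which demand comes in units of $1/Q$. Each site $z$ has demand $N$, and a facility with the nondecreasing cost function $g_z(s)=\min\{h_z(t):t\le N-s\}$. (Subtracting the constants $g_z(0)$ does not hurt the approximation.) If $t^*$ is an optimal export vector, the loads $N-t^*_z$ give a solution of cost at most $\Phi^*$.

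Theorem~\ref{thm:known} finds a solution of cost $O(\Phi^*)$. Let $s_z$ be its loads, and let $t'_z\le N-s_z$ attain $g_z(s_z)$. Its connection cost is at least $\|N\one-s\|\ge\|t'\|^+$. Hence
\[
\sum_zh_z(t'_z)+\|t'\|^+=O(\Phi^*).
\]
The same argument with all signs reversed gives $t''$ with $\sum_zh_z(t''_z)+\|-t''\|^+=O(\Phi^*)$.

Choose $t$ minimizing $\|t\|$, subject to each $t_z$ lying between $t'_z$ and $t''_z$. This is a flow problem, so $t$ may be taken on the grid. By linear programming duality, with $\varphi$ ranging over $1$-Lipschitz functions and $\bar t$ over the same box as $t$,
\[
\|t\|=\sup_\varphi\min_{\bar t}\ip{\varphi}{\bar t}\le\sup_\varphi\bigl(\ip{\varphi^+}{t'}-\ip{(-\varphi)^+}{t''}\bigr)\le\|t'\|^++\|-t''\|^+ .
\]
Finally, Lemma~\ref{lem:quasi} gives $h_z(t_z)=O(h_z(t'_z)+h_z(t''_z))$ for every $z$.
\end{proof}

\begin{theorem}\label{thm:narrow}
\lufl\ with $U<2L$ has a polynomial-time $O(1)$-approximation algorithm.
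\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sites}, the last system has optimal value at most $17^J\cdot O(\Psi^*)=O(\Psi^*)$. Solve it exactly if it has one site, and by Lemma~\ref{lem:two} otherwise. The states found have no larger value at level $0$. Lemmas~\ref{lem:sites} and~\ref{lem:weights} turn them into a feasible solution of cost $O(L\Psi^*)=O(\OPT)$.
\end{proof}

\section{Wide load intervals and the main theorem}\label{sec:wide}

\begin{lemma}\label{lem:wide}
\lufl\ with $U\ge2L$ has a polynomial-time $O(1)$-approximation algorithm.
\end{lemma}

\begin{proof}
Ignore the capacity and compute an \lbfl\ solution of cost $O(\OPT)$ by Theorem~\ref{thm:known}. Call its open facilities \emph{centers}, and move every client to its center. This changes the cost of any solution by $O(\OPT)$, so we work in the moved instance. Each center now holds at least $L$ clients.

Let $z(i)$ be a center nearest to facility $i$, at distance $r_i$. A feasible solution that opens $i$ pays at least $Lr_i$ for the connections to $i$. So the \cfl\ instance with opening costs $f_i+Lr_i$ has optimum $O(\OPT)$. Compute a solution to it of cost $O(\OPT)$, with open set $S$.

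Route each client of each $i\in S$ first to $z(i)$ and then to $i$. This at most triples the connection cost. Let $N_z$ be the number of clients routed through the center $z$. While $0<N_z<L$ for some $z$, take a client located at $z$ that is routed elsewhere, and route it through $z$. Such a client exists, and no client is rerouted twice. The cost of the first legs does not increase. In the end each $N_z$ is $0$ or at least $L$. It is at most the larger of $L$ and its initial value, and it is positive only if it was positive initially.

For each $z$, distribute its $N_z$ clients over the facilities $i\in S$ with $z(i)=z$, filling them to capacity in order of increasing $r_i$. Close the unused facilities. If the last facility used has load less than $L$, it is not the first. Raise its load to $L$ with clients from the preceding facility, which keeps at least $U-L\ge L$. All loads now lie in $[L,U]$. The second legs cost at most their initial cost plus $\sum_{i\in S}Lr_i$.
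\end{proof}

Theorem~\ref{thm:narrow} and Lemma~\ref{lem:wide} together give our main result.

\begin{theorem}\label{thm:main}
There are an absolute constant $\alpha$ and a deterministic polynomial-time algorithm with the following property. Given a feasible metric \lufl\ instance, with any bounds $L\le U$ and any nonnegative opening costs, the algorithm returns a solution of cost at most $\alpha\cdot\OPT$. Each facility is opened at most once, and every open facility serves at least $L$ and at most $U$ clients.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{Adamczyk19} M.~Adamczyk, J.~Byrka, J.~Marcinkowski, S.~M. Meesum, and M.~W{\l}odarczyk. Constant-factor FPT approximation for capacitated $k$-median. In \emph{Proc. ESA}, 2019.

\bibitem{Aggarwal13} A.~Aggarwal, A.~Louis, M.~Bansal, N.~Garg, N.~Gupta, S.~Gupta, and S.~Jain. A 3-approximation algorithm for the facility location problem with uniform capacities. \emph{Math. Programming}, 141:527--547, 2013.

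\bibitem{AhmadianS12} S.~Ahmadian and C.~Swamy. Improved approximation guarantees for lower-bounded facility location. In \emph{Proc. WAOA}, 2012. arXiv:1104.3128.

\bibitem{AnSS17} H.-C. An, M.~Singh, and O.~Svensson. LP-based algorithms for capacitated facility location. \emph{SIAM J. Comput.}, 46(1), 2017. arXiv:1407.3263.

\bibitem{BansalGG12} M.~Bansal, N.~Garg, and N.~Gupta. A 5-approximation for capacitated facility location. In \emph{Proc. ESA}, 2012.

\bibitem{CGTS02} M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem{DaiL26} H.~Dai and S.~Li. Simpler algorithms for capacitated $k$-median with $(1+\epsilon)$-violations using new inequalities. arXiv:2610.23348, 2026.

\bibitem{FRS16} Z.~Friggstad, M.~Rezapour, and M.~R. Salavatipour. Approximating connected facility location with lower and upper bounds via LP rounding. In \emph{Proc. SWAT}, 2016.

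\bibitem{GW95} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2), 1995.

\bibitem{GGD21} S.~Grover, N.~Gupta, and R.~Dabas. First approximation for uniform lower and upper bounded facility location problem avoiding violation in lower bounds. arXiv:2106.11372, 2021.

\bibitem{GuhaK99} S.~Guha and S.~Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms}, 31(1), 1999.

\bibitem{GMM00} S.~Guha, A.~Meyerson, and K.~Munagala. Hierarchical placement and network design problems. In \emph{Proc. FOCS}, 2000.

\bibitem{GGD22} N.~Gupta, S.~Grover, and R.~Dabas. Constant factor approximations for lower and upper bounded clusterings. arXiv:2203.14058, 2022.

\bibitem{HMM26} M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni. Metric facility location at the approximation threshold. arXiv:2611.35229, 2026.

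\bibitem{KargerM00} D.~R. Karger and M.~Minkoff. Building Steiner trees with incomplete global knowledge. In \emph{Proc. FOCS}, 2000.

\bibitem{KM13} S.~G. Kolliopoulos and Y.~Moysoglou. Sherali-Adams gaps, flow-cover inequalities and generalized configurations for capacity-constrained facility location. arXiv:1312.0722, 2013.

\bibitem{Li19} S.~Li. On facility location with general lower bounds. In \emph{Proc. SODA}, 2019. arXiv:1805.02244.

\bibitem{MahdianP03} M.~Mahdian and M.~P\'al. Universal facility location. In \emph{Proc. ESA}, LNCS 2832, pages 409--421, 2003.

\bibitem{Svitkina10} Z.~Svitkina. Lower-bounded facility location. \emph{ACM Trans. Algorithms}, 6(4), 2010.

\end{thebibliography}

\appendix

\section{Appendix to Section~\ref{sec:round}}\label{app:round}

\noindent{\bf Proof of Proposition~\ref{prop:buy}.}
View the complete graph on $V$ as a continuous space $\Gamma$, in which the edge $uv$ is a segment of length $d_0(u,v)$. Collapsing radius $R$ around $K$ identifies the closed $R$-neighborhood of $K$ in $\Gamma$ to a point, so every $d_i$ extends to $\Gamma$. Call these neighborhoods \emph{regions}. The \emph{anchor} of the region around a free cluster is one of its hubs. The anchor of the region around $G^+$ is $\bot$.

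We build $E$ by going through the rounds in order. At all times $D$ denotes the pseudometric on $\Gamma$ in which the two ends of each pair bought so far are identified. It can only decrease. Let $c=21$, so that $A=6c$. After treating round $i$ we will have property (1) and the following:
\begin{itemize}
\item[(a)] each region of a round $j\le i$ lies within $D$-distance $cs_j$ of its anchor;
\item[(b)] $D(u,v)\le2d_i(u,v)+As_i$ for all $u,v\in\Gamma$;
\item[(c)] if $v\in V$ and $\mu(B_D(v,r))\ge\eta$, then $D(v,\bot)\le4r$.
\end{itemize}
For $i=0$ and $E=\emptyset$ these hold, the last by \eqref{eq:Z}. A \emph{component} is a connected component of $(V,E)$.

\medskip\noindent\emph{Restoring (c).}
Whenever (c) fails for some $v$ and $r$, we do the following. Let $\lambda=d_0(v,\bot)>4r$. By \eqref{eq:Z}, some $u\in V\cap B_D(v,r)$ has $d_0(u,v)\ge\lambda/2$. Take a simple shortest path from $v$ to $u$ under $D$. Its unbought edges have total length at most $r$, so its bought edges have total $d_0$-length $\Lambda\ge\lambda/4$. None of them lies in the component of $\bot$, since $D(v,\bot)>r$.

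Buy the rest of the path and the pair $v\bot$. This costs at most $5\Lambda$, which we charge to the previously bought edges of the path. All edges involved now lie in the component of $\bot$ and are never charged again. So these repairs cost at most five times all other purchases together.

\medskip\noindent\emph{Obtaining (1) and (a).}
Put $s=s_i$. By (b) for the previous round, $D\le2d_{i-1}+s$. For each cluster, buy shortest $D$-paths along a spanning tree of its links. This costs $O(s)$ per hub. Then restore (c).

By (c), every point of $G$ is within $D$-distance $12s$ of $\bot$. The zone of a cluster lies in a $D$-ball of radius $3Ms$ around any of its hubs. So if that zone has width at least $\eta$, the cluster is within $D$-distance $12Ms$ of $\bot$. In both cases of Step 3, a grounded cluster is thus within $D$-distance $O(s)$ of $\bot$, and we buy this connection.

Now (1) holds, at cost $O(s_i|H_i|)$. A region around a free cluster lies within $D$-distance $9s$ of its anchor, and the region around $G^+$ lies within $7s+12s$ of $\bot$. This gives (a).

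\medskip\noindent\emph{Obtaining (b).}
Give a component $K$ the radius $\sigma(K)=cs_j$, where $j\le i$ is the latest round that has an anchor in $K$. If there is no such round, let $\sigma(K)=0$. The component of $\bot$ has radius $cs$. Let $D'$ be the shortest-path distance between components when the edge $KK'$ has length $(D(K,K')-\sigma(K)-\sigma(K'))^+$. A shortest path for $d_i$ consists of curves in $\Gamma$ that lead from one region to the next, so (a) implies $D'\le d_i$ on $V$.

Suppose $D(u,v)>2D'(u,v)+4cs$ for some $u,v\in V$. Take a simple shortest $D'$-path from $u$ to $v$. Let $\Sigma$ be the sum of the radii of its components, and let $\ell$ be the sum of the $D$-distances between consecutive components. Then
\[
2D'(u,v)+4cs<D(u,v)\le\ell\le D'(u,v)+2\Sigma .
\]
It follows that $\Sigma>2cs$ and $\ell\le4\Sigma\le8(\Sigma-cs)$. Buy this path, at cost at most $\ell$.

Consider the sum of the radii of all components other than that of $\bot$. The purchase lowers this sum by at least $\Sigma-cs$. No purchase raises it, and the anchors of round $i$ raise it by at most $cs_i|H_i|$. So all purchases of this kind cost at most $8c\sum_is_i|H_i|$.

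Repeat this step and the repair of (c) until neither applies. Then $D\le2d_i+4cs$ on $V$. For general $u,v\in\Gamma$, follow a shortest $d_i$-path. If it meets no point of $V$ and no region, then $D(u,v)\le d_i(u,v)$. Otherwise apply the bound just proved between the first and the last such encounter, replacing a region by its anchor. By (a) this adds at most $2cs$, which proves (b).

Each purchase merges components, so there are fewer than $|V|$ purchases. Both tests are shortest-path computations on $V$. Since $D$ only decreases, (1) and (2) hold at the end for every round. \qed

\section{Appendix to Section~\ref{sec:narrow}}\label{app:narrow}

\noindent{\bf Proof of Lemma~\ref{lem:quasi}.}
We first prove the following claim by induction on $j$. Let two states of a site of level $j$ have exports $t_1\le t_2$ and total cost at most $H$. Let $t\in[t_1,t_2]$. Then the site has two states with exports $t_-\le t\le t_+$, each of cost at most $(3j+1)H$, such that $t_+-t_-\le\min\{1,t_2-t_1\}$.

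If $t_2-t_1\le1$, the given states will do. Otherwise, at level $0$, pass from the first state to the second by changing one client or one facility at a time. Each step changes the export by at most $1$, and some step crosses $t$. The cost is a sum of nonnegative terms, one for each point of the cell. So every intermediate state costs at most $H$.

At level $j\ge1$, pass from the first state to the second one member at a time. Again every intermediate state costs at most $H$, and the switch of some member $k$ crosses $t$. Let $q_1,q_2$ be the two exports of $k$, and put $\gamma=|q_1-q_2|$. Then
\[
4\ell_k\gamma\le4\ell_k(|q_1|+|q_2|)\le H .
\]
Keep the other members as they are at this switch, and apply the induction hypothesis to $k$. We obtain two states that differ only in $k$. Their exports satisfy
\begin{equation}\label{eq:gap}
t_-\le t\le t_+,\qquad t_+-t_-\le\min\{1,\gamma\}.
\end{equation}
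In both states the export of $k$ has absolute value at most $2(|q_1|+|q_2|)$. Each state therefore costs at most $H+(3j-2)H+2H=(3j+1)H$. This proves the claim.

Now let $j=J$ and $H=h_z(t_1)+h_z(t_2)$, which we may assume finite. Carry out the construction of the last paragraph, whatever the value of $t_2-t_1$. At least one core member $m$ differs from $k$, and $m$ is in the same state in both states of \eqref{eq:gap}. By Proposition~\ref{prop:flex}, its flexible clients have total width at least $2$. So their total weight can be raised by $1$, or it can be lowered by $1$.

In the first case, raise it by $t-t_-$ in the state with export $t_-$. In the second, lower it by $t_+-t$ in the state with export $t_+$. Either change can be made on the grid, and it gives a state with export exactly $t$. By \eqref{eq:core} and \eqref{eq:gap}, the cost grows by at most $6\ell_m\gamma\le24\ell_k\gamma\le6H$. The total cost is at most $(3J+7)H$. \qed

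\end{document}
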